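\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bW}{{\mathbb W}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
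\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Tilting bundles on quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic zero every quot scheme of quotients of a
trivial bundle on the projective line has a tilting bundle. Its derived
category is therefore that of a finite-dimensional algebra, and the same is
true equivariantly. This extends Kapranov's theorem from the Grassmannian to
the compactified spaces of rational curves of every degree in it. The proof
carries an exceptional collection through a chain of flips while keeping
control of the cohomological degrees of its members.
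\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $k$ of characteristic zero.
For $0\le r<n$ and $d\ge0$, write $\cQ_d=\cQ_d(r,n)$ for the quot scheme whose
points are the quotients of $\cO_{\P^1}^n$ of rank $r$ and degree $d$.
It is a Grassmannian when $d=0$. When $r>0$, the maps of degree $d$ from $\P^1$
to that Grassmannian form a dense open subset of it.

Str{\o}mme~\cite{St} proved that $\cQ_d$ is smooth and projective and studied
its Chow ring, and Bertram~\cite{Ber} derived quantum Schubert calculus from
its intersection theory. Braden, Chen, and Sottile~\cite{BCS} described the
equivariant Chow ring $A_T^*(\cQ_d)$, where $T$ is the product of the tori
acting on $k^n$ and on $\P^1$, by explicit congruences among polynomials
attached to the
\[
   \ell\ =\ \binom nr\binom{d+2(n-r)-1}{d}
\]
fixed points. On the level of cycles, then, $\cQ_d$ resembles a Grassmannian.

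For the Grassmannian one can describe all coherent sheaves, and not only their
classes. A vector bundle $\cE$ on a smooth projective variety is
\emph{tilting} if it generates the derived category and $\Ext^p(\cE,\cE)=0$
for $p>0$. Such a bundle turns complexes of sheaves into complexes of modules
over the finite-dimensional algebra $\End(\cE)$. Beilinson~\cite{Bei} found one
on projective space and Kapranov~\cite{Kap} found one on the Grassmannian.

Less has been known for quot schemes. When $r=0$, Toda~\cite{To2} and Marian
and Negu\c{t}~\cite{MN} obtained semiorthogonal decompositions over any curve,
which give full exceptional collections over $\P^1$. For general $r$, Gautam,
Lin, and Sinha~\cite{GLS}, extending work of Marian, Oprea, and
Sam~\cite{MOS}, proved a Borel--Weil--Bott theorem for Schur functors of
bounded size of the tautological bundles. This gives an exceptional collection
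of vector bundles which in general is not full. We prove that tilting bundles
always exist.

\begin{thm}\label{main}
For all $r$, $n$, and $d$, the quot scheme $\cQ_d(r,n)$ has a tilting bundle
$\cE=\cE_1\oplus\dots\oplus\cE_\ell$ such that the classes $[\cE_i]$ form a
basis of $K_0(\cQ_d)$.
\end{thm}

\begin{cor}\label{cor}
Put $\Lambda=\End(\cE)$.
\begin{enumerate}
\item The algebra $\Lambda$ has finite global dimension, and
 $\RHom(\cE,-)$ is an equivalence $D^b(\cQ_d)\simeq D^b(\mathrm{mod}\,\Lambda)$.
\item The diagonal of $\cQ_d$ has a finite resolution by direct summands of
 sums of copies of $\cE\boxtimes\cE^\vee$.
\item Let $G$ be $T$ or $GL_n\times SL_2$. The $\cE_i$ can be made
 $G$-equivariant. They then form a basis of $K_0^G(\cQ_d)$ over the
 representation ring, and $D^b_G(\cQ_d)$ is the bounded derived category of
 finite-dimensional $G$-equivariant $\Lambda$-modules.
\end{enumerate}
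\end{cor}

We do not claim that the $\cE_i$ are themselves exceptional.

To prove Theorem~\ref{main} we join $\cQ_d$ to the empty set by a chain of
moduli spaces of pairs, in the manner of~\cite{Th,BDW}; see~\cite{Ito,GI} for
the birational geometry of quot schemes. The walls are of two kinds, and
semiorthogonal decompositions for flips of both kinds are due to Jiang and
Toda~\cite{Ji,To1,To2}. Such decompositions lead to exceptional collections of
complexes. They do not by themselves give tilting bundles, because the
functors involved need not preserve vector bundles and there are higher
extensions between the components. Bakhtary~\cite{Bak} has recently overcome
the corresponding difficulty for blowups with smooth centers, but our walls are
in general not blowups.

Our method is to shift each exceptional object by its weight for the scalar
automorphisms of the universal sheaf, much as in Achar's staggered
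$t$-structures~\cite{Ach}. A point of $\cQ_d$ has a Koszul resolution whose
$j$th term has weight $j$. We show that, after the shift, these terms are built
from the collection without negative shifts, and receive no maps of negative
degree from it. These two bounds force the universal extensions of the
exceptional objects to be vector bundles.

Section~\ref{S:crit} contains this last step. Section~\ref{S:pairs} introduces
the spaces of pairs, and Section~\ref{S:ss} treats the semistable sheaves which
split off at a wall. In Section~\ref{S:walls} we cross the walls and prove
Theorem~\ref{main}. Corollary~\ref{cor} is proved in Section~\ref{S:equiv},
and Section~\ref{S:ex} has examples.

\section{Exceptional collections and tilting bundles}\label{S:crit}

Our stacks are quotient stacks of finite type. We write $D(X)$ for the category
of perfect complexes on $X$, and $D^{\le0}$, $D^{\ge0}$ refer to the cohomology
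sheaves. Pullbacks, pushforwards, duals, and tensor products are derived. The
Schur functor $\bS_\lambda$ of a complex is a direct summand of its
$|\lambda|$th tensor power. See~\cite{We} for Schur complexes and for Bott's
theorem.

For a set $\cA$ of objects, $\langle\cA\rangle$ is the thick subcategory which
it generates, and ${}^\perp\cA$ consists of the $G$ with $\RHom(G,\cA)=0$. We
write $\cA\boxtimes\cA'$ for the thick subcategory generated by external
products. The \emph{positive hull} $\langle\cA\rangle_+$ is the smallest class
containing $\cA$ and $0$ which is closed under extensions, direct summands, and
the shift $[1]$. An exact functor takes the positive hull of a set into the
positive hull of its image.

We will twice use the following standard remark. If $\cN$ and $\cK$ are thick
subcategories with $\cN\subset{}^\perp\cK$, then the objects $G$ which lie in a
triangle
\begin{equation}\label{E:tau}
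   G'\to G\to\tau G,\qquad G'\in\cN,\quad \tau G\in\cK,
\end{equation}
form a thick subcategory, on which $\tau$ is an exact functor.

In an exceptional collection $C_1,\dots,C_\ell$ we have $\RHom(C_i,C_i)=k$ and
$\RHom(C_j,C_i)=0$ for $j>i$. The next proof uses the universal extensions
of~\cite{HP,LVY}. A closely related criterion is~\cite[Theorem~3.1]{Bak}.

\begin{prop}\label{P:crit}
Let $C_1,\dots,C_\ell$ be an exceptional collection on a smooth projective
variety $X$. Suppose that for every closed point $y$,
\begin{enumerate}
\item[(a)] $\cO_y\in\langle C_1,\dots,C_\ell\rangle_+$, and
\item[(b)] $\Hom(C_i,\cO_y[p])=0$ for all $i$ and all $p<0$.
\end{enumerate}
Then the collection is full, and $X$ has a tilting bundle $\bigoplus_i\cE_i$
whose classes $[\cE_i]$ are obtained from the $[C_i]$ by a unitriangular
matrix.
\end{prop}

\begin{proof}
By (a), an object left orthogonal to the collection has empty support. So the
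collection is full. By (b), each $C_i$ lies in $D^{\le0}$.

Fix $i$ and start with $G=C_i$. For $j=i+1,\dots,\ell$ in turn, replace $G$ by
the fibre of the canonical map
\[
   G\ \longrightarrow\ \bigoplus_{p>0}\Hom(G,C_j[p])^\vee\otimes C_j[p].
\]
This extends $G$ by non-negative shifts of $C_j$. It replaces $\RHom(G,C_j)$
by its truncation in degrees $\le0$, and it leaves $\RHom(G,C_h)$ unchanged for
$h<j$. The final object $\cE_i$ therefore lies in
$\langle C_1,\dots,C_\ell\rangle_+$, and $\Hom(\cE_i,G[p])=0$ for every $G$ in
this hull and every $p>0$.

Taking $G=\cE_j$ shows that $\bigoplus\cE_i$ has no higher self-extensions.
Taking $G=\cO_y$ shows that the derived fibres of $\cE_i$ vanish in negative
degrees. Since $\cE_i\in D^{\le0}$, it is a vector bundle. By descending
induction on $i$, the $\cE_i$ generate the $C_i$.
\end{proof}

\section{Pairs on the projective line}\label{S:pairs}

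\subsection{The moduli spaces}
We record a class in $K_0(\P^1)$ by its rank and degree, and write $\chi$ for
the Euler form. The \emph{slopes} of a coherent sheaf on $\P^1$ are the degrees
of its line bundle summands, together with $\infty$ if it has torsion. A
\emph{wall} is an element $m$ of $\{0,1,\dots,d,\infty\}$. The preceding wall is
$m^-$, and $0^-=-1$. Put $\epsilon_m=(1,m)$ for finite $m$ and
$\epsilon_\infty=(0,1)$. Let $\cF^m_s$ be the stack of sheaves of class
$s\epsilon_m$ with no slope other than $m$.

From now on $\gamma=(\rho,\delta)$ is a class with
\[
   2\rho\le n\qquad\text{and}\qquad\delta\le d .
\]
Let $\cB_m(\gamma)$ be the smooth stack of sheaves $E$ of class $\gamma$ with
slopes in $[0,m]$. The pairs $(E,\ \phi\colon\cO^n\to E)$ form a vector bundle
$\cM_m(\gamma)$ over it. We write $K$ for the fibre of $\phi$ in the derived
category, and $\kappa=(n,0)-\gamma$ for its class. The tangent complex of
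$\cM_m(\gamma)$ is $\RHom(K,E)$.

The sheaf $\coker\phi$ is globally generated of degree at most $d$, so its
slopes are walls. Define open substacks
\[
   X_m(\gamma)\ \subset\ \cX_m(\gamma)\ \subset\ \cM_m(\gamma)
\]
by requiring all slopes of $\coker\phi$ to be $>m$ and $\ge m$, respectively.
Then $X_{-1}(\gamma)$ is a point if $\gamma=0$ and is empty otherwise. Also
\begin{equation}\label{E:quot}
  \cQ_d(r,n)\ =\
  \begin{cases}
    X_\infty(r,d)&\text{if }2r<n,\\
    X_d(n-r,d)&\text{if }2r\ge n .
  \end{cases}
\end{equation}
In the first case $E$ is the quotient, and in the second it is the dual of the
kernel.

Put $V_l=R\Gamma(\P^1,E^\vee(l))$. There are triangles
$V_{l-1}\to V_l^{\oplus2}\to V_{l+1}$. Suppose that $m$ is finite. On
$\cB_m(\gamma)$ the $V_l$ with $l\ge m-1$ are vector bundles, and
\begin{equation}\label{E:Bei}
  0\to V_{m-1}\otimes\cO(-m-1)\to V_m\otimes\cO(-m)\to E^\vee\to0
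\end{equation}
is exact. This identifies $\cB_m(\gamma)$ with an open substack of the stack of
Kronecker modules $V_{m-1}^{\oplus2}\to V_m$. A module occurs for some class
exactly when the first map of~\eqref{E:Bei} is injective on all fibres and the
module receives no nonzero map from the module of $\cO(1)$. Both conditions
pass to submodules and extensions. The cokernel of $V_{m-1}^{\oplus2}\to V_m$
has dimension equal to the multiplicity of $\cO(m)$ in $E$.

The slopes of $\coker\phi$ exceed $l$ exactly when
$H^0(E^\vee(l))\to H^0(\cO(l))^n$ is injective. Thus $V_{m-1}$ is a subbundle of
a trivial bundle on $\cX_m(\gamma)$, and $X_m(\gamma)$ parametrizes submodules
of the module of $\cO^n$. In particular, each nonempty $X_m(\gamma)$ is a smooth
projective variety, of dimension $\chi(\kappa,\gamma)$.

\subsection{Polynomial complexes}
On any stack carrying a family $E$ of sheaves on $\P^1$, let $\cP$ be the thick
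subcategory generated by all tensor products of the $V_l$, including $\cO$.
Two consecutive values of $l$ suffice. By Serre duality we may use the
complexes $R\Gamma(E(l))^\vee$ instead. Let $\cP^\vee$ consist of the duals of
the objects of $\cP$. For a class $\beta$, put
\[
   L_\beta\ =\ \det\RHom(B,E)^{-1},\qquad [B]=\beta ,
\]
and abbreviate $L_\beta\otimes\cP^\vee$ to $L_\beta\cP^\vee$. If
$H=\RHom(B,E)$ is a vector bundle, then
$\wedge^jH^\vee=L_\beta\otimes\wedge^{\rk H-j}H$, and so
\begin{equation}\label{E:box}
   \wedge^j\RHom(B,E)^\vee\ \in\ \cP\cap L_\beta\cP^\vee .
\end{equation}
For two families $E_1$ and $E_2$, the resolution of the diagonal of $\P^1$ gives
\begin{equation}\label{E:two}
\begin{gathered}
  \RHom(E_1,E_2)\in\cP\boxtimes\cP^\vee,\\
  \det\RHom(E_1,E_2)^{-1}=L_{[E_2(2)]}\boxtimes L_{[E_1]} .
\end{gathered}
\end{equation}

On a stack of sheaves, the scalar automorphisms split every complex into a
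direct sum according to \emph{weight}. We normalize so that $\wt V_l=1$, and
write $\wt G$ only for complexes of a single weight. On a product of such
stacks there is a weight along each factor, and their sum is the total weight.

On $\cF^\infty_s$, with universal sheaf $F$, put $W_l=H^0(F(l))^\vee$ and
$W=W_0$. The support map $\cF_s^\infty\to\Sym^s\P^1=\P^s$ is locally the flat map
$[\mathfrak{gl}_s/GL_s]\to\mathfrak{gl}_s/\!/GL_s$, so it pushes $\cO$ forward
to $\cO$. Denoting twists pulled back from $\P^s$ in the usual way, we have
$\det W_l=(\det W)(-l)$, and hence
\begin{equation}\label{E:Ltors}
   L_{(e,-f)}\ =\ (\det W)^e(-f).
\end{equation}

\subsection{Restriction to the stable pairs}
We recall some standard formulas. Let $i$ be a closed embedding of smooth
stacks, with ideal $\cI$ and normal bundle $N$. The local cohomology of a
perfect complex $G$ is the colimit of the complexes
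$(\cO/\cI^c)^\vee\otimes G$, and these are iterated extensions of the objects
\begin{equation}\label{E:loc}
   i_*(i^*G\otimes\det N\otimes\Sym^aN)[-\rk N],\qquad a\ge0 .
\end{equation}
The complex $i^!i_*A$ is an iterated extension of the $A\otimes\wedge^aN[-a]$,
and the cohomology sheaves of $i^*\cI^c$ are the $\bS_{(c,1^a)}N^\vee$. If $q$
is the vector bundle stack of a complex $H$ of amplitude $[-1,0]$, then
$q_*\cO=\Sym H^\vee$.

The next lemma is proved by the method of Teleman~\cite{Te} and
Halpern-Leistner~\cite{HL}. Their weight inequality just fails at the wall
$\infty$, but the borderline term has no cohomology.

\begin{lem}\label{L:quant}
Let $G\in L_\kappa\cP^\vee$ be a complex on $\cM_m(\gamma)$ or on
$\cX_m(\gamma)$. Restriction to $X_m(\gamma)$ does not change $R\Gamma(G)$.
\end{lem}

\begin{proof}
We may suppose that $G$ is the product of $L_\kappa$ with some of the
$V_l^\vee$. Stratify the complement of $X_m(\gamma)$ by the least slope
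$l\le m$ of $\coker\phi$ and the class $s\epsilon_l$ of its largest quotient $F$
of that slope. Here $s>0$. Order the strata by increasing $l$ and then by
decreasing $s$, so that each is closed in the complement of the earlier ones.
It suffices to show that the local cohomology of $G$ along each has no derived
global sections.

A stratum parametrizes sequences $0\to E'\to E\to F\to0$ with $F\in\cF_s^l$,
together with a map $\phi'\colon\cO^n\to E'$ whose cokernel has slopes $>l$. The
pairs $(E',\phi')$ form an open substack $\cM'$ of
$\cM_m(\gamma-s\epsilon_l)$, and the stratum is the vector bundle stack of
$\RHom(F,E')[1]$ over $\cF^l_s\times\cM'$. Its normal bundle is
$N=\RHom(K',F)$, where $K'$ is the fibre of $\phi'$ and has class
$\kappa+s\epsilon_l$.

Filter the $V_l^\vee$ by means of the sequence, and push~\eqref{E:loc} forward to
$\cF^l_s\times\cM'$. Each resulting term is the product of
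$L_\kappa\otimes\det N$, of a complex from $\cM'$, and of some factors of
negative weight along $F$. The $F$-component of $L_\kappa\otimes\det N$ is
$L_{-s\epsilon_l}$. If $l$ is finite this has weight $-s^2$, so no term has
cohomology. If $l=\infty$ it is $\cO(-s)$, by~\eqref{E:Ltors}. The terms of
weight zero are then external products with $\cO(-s)$, and
$R\Gamma(\P^s,\cO(-s))=0$.
\end{proof}

\subsection{Resolutions of points}\label{S:points}
Let $m$ be $d$ or $\infty$, and let $y=(E_y,\phi_y)$ be a point of
$X_m(\gamma)$. Then $K_y^\vee$ is a globally generated sheaf, which is locally
free if $m=\infty$. Hence $H_y=\RHom(K_y,E)$ is a vector bundle on
$\cB_m(\gamma)$, of rank $\dim X_m(\gamma)$. Its section $K_y\to\cO^n\to E$
vanishes where $\phi$ factors through $\phi_y$. On $X_m(\gamma)$ such a
factorization $E_y\to E$ is an isomorphism, so the zero scheme is the reduced
point $y$. The Koszul complex shows that
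\begin{equation}\label{E:Koszul}
  \cO_y\ \text{ is an iterated extension of the }\ \wedge^jH_y^\vee[j].
\end{equation}
By~\eqref{E:Bei}, the restriction of $H_y^\vee$ to any stack $\cB_d(\gamma')$
has a two-term resolution by sums of copies of $V_{d-1}$ and $V_d$. Thus
\begin{equation}\label{E:Hy}
  \RHom(K_y,E)^\vee\in\langle V_{d-1},V_d\rangle_+
  \qquad\text{on }\cB_d(\gamma').
\end{equation}

\section{Complexes on stacks of semistable sheaves}\label{S:ss}

Fix $\cF=\cF_s^m$ and a class $\beta$. We define a subcategory $\cC$ of
$\cP\cap L_\beta\cP^\vee$.
\smallskip

\noindent{\bf Finite slope.} Here $\cF=BGL_s$, with standard bundle
$W=\Hom(F,\cO(m))$, and $L_\beta=(\det W)^e$ where $e=\chi(\beta,\epsilon_m)$.
Let $\cC$ be generated by the $\bS_\nu W$, for $\nu\in\Z^s$ dominant with all
entries in $[0,e]$.
\smallskip

\noindent{\bf Infinite slope.} Here we assume that $\beta=(e,-f)$ with $e\ge1$
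and $f\ge s$. Let $\cC$ be generated by the $\wedge^j\Hom(B,F)^\vee$, where $B$
runs over the vector bundles of class $\beta$ with slopes $\le0$.

\begin{thm}\label{T:ss}
Every $A\in L_\beta\cP^\vee$ lies in a triangle $A'\to A\to\tau A$ with
$A'\in{}^\perp\cP$ and $\tau A\in\cC$. Given finitely many vector bundles
$A\in L_\beta\cP^\vee$, there is a full exceptional collection $\{P_i\}$ in
$\cC$ whose positive hull contains all of their images $\tau A$, such that each
$P_i$ has a single weight and $P_i^\vee\in D^{\ge0}$.
\end{thm}

If $m$ is finite then $D(\cF)$ is semisimple and $\tau A$ is the polynomial
summand of $A$. In this case we always take the $P_i$ to be the $\bS_\nu W$,
which serve for all $A$ at once. For $m=\infty$ we use a version over $\P^s$ of
Bezrukavnikov's dual collections on the nilpotent cone~\cite{Bez}. The functors
$\Phi_\lambda$ below are the Hall products used in~\cite{To2}.

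\begin{proof}[Proof for $m=\infty$]
\emph{Step 1: induction functors.}
Let $\lambda\in\Z^s$ be dominant, and let $s_w$ be the number of its entries
equal to $w$. Let $\cF_\lambda$ be the stack of filtered torsion sheaves with
graded pieces $F_w$ of length $s_w$, in which the piece with largest $w$ is the
subsheaf. There is a proper map $p\colon\cF_\lambda\to\cF$ and a flat map
$q\colon\cF_\lambda\to Z_\lambda=\prod_w\P^{s_w}$. Put
$\cO(\lambda)=\bigotimes_w\det H^0(F_w)^{-w}$. The functor
\[
  \Phi_\lambda(G)=p_*(q^*G\otimes\cO(\lambda))
\]
has the left adjoint
\[
  M_\lambda(A)=\bigl(q_*(p^*A^\vee\otimes\cO(\lambda))\bigr)^\vee .
\]
As $\Phi_\lambda$ preserves $D^{\ge0}$, the functor $M_\lambda$ preserves
$D^{\le0}$. To compute $q_*$, first push forward to $\prod_w\cF^\infty_{s_w}$.
This tensors a pulled back complex by
\begin{equation}\label{E:sym}
   \Sym\bigoplus_{w>w'}\bigl(\RHom(F_{w'},F_w)[1]\bigr)^\vee ,
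\end{equation}
whose generators have weight $1$ along $F_w$ and $-1$ along $F_{w'}$. Only terms
of weight zero along every $F_w$ survive the further pushforward to $Z_\lambda$.

Let $\Omega$ be a finite set of dominant weights which contains, with each
member, all those of smaller Euclidean norm. Let $D_\Omega$ consist of the
complexes which lie in $\langle\bS_\mu W:\mu\in\Omega\rangle$ on each chart
$[\mathfrak{gl}_s/GL_s]$. Every complex lies in some $D_\Omega$. Suppose that
$\lambda\in\Omega$ has maximal norm, and put
$\Omega'=\Omega\setminus\{\lambda\}$.

Pair the torus weights with $\lambda$ and use~\eqref{E:sym} and the
Cauchy--Schwarz inequality. We find that for $A\in D_\Omega$, the complex
$M_\lambda(A)\otimes\cO(\lambda)$ on $\prod_w\cF^\infty_{s_w}$ is the summand of
the pullback of $A$, under the direct sum map, which has the same weights as
$\cO(\lambda)$. In particular, $M_\lambda$ kills $D_{\Omega'}$ and takes
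$\bS_\lambda W$ to $\cO$.

On a chart, $\cF_\lambda$ is the zero locus of a regular vector field on a flag
bundle of $W$. By the Koszul complex and Bott's theorem, the cone of the unit
$\bS_\lambda W\to\Phi_\lambda(\cO)$ is built from bundles $\bS_\mu W$ with
$\mu+\varrho=\sigma(\lambda+\varrho-\alpha)$. Here $\varrho$ is half the sum of
the positive roots, $\sigma$ is a permutation, and $\alpha$ is a sum of distinct
positive roots with $(\lambda,\alpha)>0$. In the dominance order
$\sigma\lambda\le\lambda$ and $\sigma(\varrho-\alpha)\le\varrho$, and equality
in both would give $(\lambda,\alpha)=0$. So $\mu<\lambda$, and $\mu\in\Omega'$.
Since $\cO$ generates $D(Z_\lambda)$ over each chart, $\Phi_\lambda$ is fully
faithful, and $D_\Omega$ has a semiorthogonal decomposition into its image and
$D_{\Omega'}$.

Put $\lambda^*=(-\lambda_s,\dots,-\lambda_1)$ and
$\Psi_\lambda(G)=\Phi_{\lambda^*}(G^\vee)^\vee$. This is fully faithful, with
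right adjoint $M'_\lambda(A)=M_{\lambda^*}(A^\vee)^\vee$. Dualizing the previous
paragraph shows that the images of the $\Psi_\lambda$, ordered by norm, are
semiorthogonal and generate $D(\cF)$. The description of $M_\lambda$ on
$D_\Omega$ commutes with duality, so $M_\lambda\Psi_\lambda(G)\simeq G$. For
$\mu\ne\lambda$ we have $\RHom(\Psi_\mu G,\Phi_\lambda G')=0$: this was shown
above if $\|\mu\|\le\|\lambda\|$, and it follows by duality otherwise. Hence
\begin{equation}\label{E:filt}
  \text{every $A$ is an iterated extension of the }\Psi_\lambda(M_\lambda A).
\end{equation}

\emph{Step 2: polynomial complexes.}
Let $A$ be a tensor product of bundles $W_l$. Along the last piece $F_w$, where
$w=\lambda_s$, both $p^*A^\vee$ and~\eqref{E:sym} have weights $\le0$, and their
terms of weight zero do not involve $F_w$. Thus $M_\lambda A=0$ if $\lambda_s<0$,
and $M_\lambda A$ is always constant along $\P^{s_0}$, that is, pulled back from
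the other factors of $Z_\lambda$. The same argument along the first piece
applies to $A^\vee$. Using~\eqref{E:Ltors}, we obtain the following.
\begin{enumerate}
\item[(i)] If $A\in\cP$, then $M_\lambda A$ and $M'_\lambda A$ vanish unless
 $\lambda_s\ge0$, and they are constant along $\P^{s_0}$.
\item[(ii)] If $A\in L_\beta\cP^\vee$, then $M_\lambda A$ vanishes unless
 $\lambda_1\le e$, and it is an external product with $\cO_{\P^{s_e}}(-f)$.
\end{enumerate}

\emph{Step 3: the category $\cC$.}
For $\lambda$ with entries in $[0,e]$, put
$Z^\circ_\lambda=\prod_{0<w<e}\P^{s_w}$, and for $G\in D(Z_\lambda^\circ)$ put
\[
  \Psi^\circ_\lambda(G)=
  \Psi_\lambda\bigl(\cO_{\P^{s_0}}\boxtimes G\boxtimes\cO_{\P^{s_e}}(-f)\bigr).
\]
We claim that the images of these functors generate $\cC$. By~\eqref{E:box}
and Step 2, the pieces~\eqref{E:filt} of any object of $\cC$ lie in these
images. For the converse we use induction on $\|\lambda\|$. Choose
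$0\le l_i\le s_i$ for $0<i<e$, and let $l_e=f-l_1-\dots-l_{e-1}$. Then
$l_e\ge0$, as $f\ge s$. With $\lambda'$ the conjugate partition, the bundle
\[
   A\ =\ \bigotimes_{i=1}^e\wedge^{\lambda'_i}W_{l_i}
\]
lies in $\cC$. Locally it is the sum of $\bS_\lambda W$ and of Schur functors of
smaller norm, and $M_\lambda A$ is the line bundle of degree
$-l_1-\dots-l_w$ on $\P^{s_w}$. By~\eqref{E:filt} and induction,
$\Psi_\lambda(M_\lambda A)\in\cC$. The line bundles so obtained generate
$D(Z_\lambda^\circ)$, as one sees by varying $l_{e-1}$, then $l_{e-2}$, and so
on. This proves the claim.

\emph{Step 4: the triangle and the collection.}
Let $A\in L_\beta\cP^\vee$. By~\eqref{E:tau} and~\eqref{E:filt}, it suffices to
find the triangle for each $\Psi_\lambda(G)$ with $G=M_\lambda A$. If
$\lambda_s<0$, this object is in ${}^\perp\cP$, by (i). Otherwise let $\pi$ be
the projection of $Z_\lambda$ along $\P^{s_0}$. The left adjoint of $\pi^*$ is
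$\pi_!=\pi_*(-\otimes\omega_\pi)[s_0]$, and it preserves $D^{\le0}$. By (i),
$\Psi_\lambda$ takes the fibre of $G\to\pi^*\pi_!G$ into ${}^\perp\cP$. By (ii),
$\Psi_\lambda(\pi^*\pi_!G)=\Psi^\circ_\lambda(G_\lambda)$ for some
$G_\lambda\in D(Z^\circ_\lambda)$. So $\tau A$ exists and is an iterated
extension of the $\Psi^\circ_\lambda(G_\lambda)$. If $A$ is a vector bundle, each
$G_\lambda$ lies in $D^{\le0}$.

For any $h$, the line bundles of multidegree $(-h-a_w)_w$, with
$0\le a_w\le s_w$, form a full exceptional collection on $Z_\lambda^\circ$. By
Beilinson's resolution of the diagonal and Serre vanishing, any given object of
$D^{\le0}$ lies in their positive hull when $h\gg0$. Take $h$ large enough for
the finitely many $G_\lambda$ that occur, and let the $P_i$ be the images of
these line bundles under the $\Psi^\circ_\lambda$. Each has weight $|\lambda|$,
and its dual is the pushforward of a line bundle.
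\end{proof}

\section{Crossing the walls}\label{S:walls}

\subsection{Gluing along the strata}
Fix a wall $m$ and a class $\gamma$, with $2\rho<n$ if $m=\infty$. Write
$\cX=\cX_m(\gamma)$ and
\[
   \cD\ =\ \cP\cap L_\kappa\cP^\vee\ \subset\ D(\cX).
\]
By Lemma~\ref{L:quant}, restriction $\cD\to D(X_m(\gamma))$ is fully faithful.

We now stratify $\cX$ in a second way. Let $F\subset E$ be the largest subsheaf
of slope $m$, and put $E'=E/F$. Let $\cS_s$ be the locus where $F$ has class
$s\epsilon_m$. It is a smooth closed substack of the open substack
$\cX_{\le s}=\bigcup_{t\le s}\cS_t$. With $Y_s=X_{m^-}(\gamma-s\epsilon_m)$, we
have maps
\[
   \cF_s^m\times Y_s\ \xleftarrow{\ q\ }\ \cS_s\ \xrightarrow{\ i\ }\ \cX_{\le s}.
\]
Primes will denote objects attached to $E'$. The map $q$ is the vector bundle
stack of
\begin{equation}\label{E:fibre}
   \RHom(K',F)\ =\ [\,\Hom(E',F)\to\Hom(\cO^n,F)\,],
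\end{equation}
and the normal bundle of $i$ is $N=\Ext^1(F,E')$. By~\eqref{E:two},
\begin{equation}\label{E:pos}
   N,\ \RHom(K',F)^\vee\ \in\ \cP\boxtimes D(Y_s),
\end{equation}
and both have weight one along $F$. Also
$\det N=\Theta\boxtimes L_{s\epsilon_m}$, where $\Theta=L_{[E'(2)]}$.

For each $s$ with $Y_s\neq\emptyset$, we apply Section~\ref{S:ss} with
$\beta=\kappa-[E'(2)]$, so that $L_\kappa=\Theta\otimes L_\beta$ on $\cF_s^m$.
If $m=\infty$, then $e=n-2\rho\ge1$ and $f=2\delta-s+2\rho\ge s$, as required.
If $m$ is finite, then $\Theta=(\det W)^{b_s}$ and $e=u-b_s$, where
\begin{equation}\label{E:ub}
   b_s=\rho(m-1)-\delta+s=\rk V'_{m-2},\qquad u=(n-\rho)(m+1)+\delta .
\end{equation}
Our assumption $2\rho\le n$ gives $b_0\le u$.

Put $J_s(A)=i_*q^*(\Theta\otimes A)$, and define subcategories of
$D(\cX_{\le s})$ by
\[
  \cK_s=\langle J_s(\cC\boxtimes D(Y_s))\rangle,\qquad
  \cN_s={}^\perp J_s(\cP\boxtimes D(Y_s)).
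\]
Let $\cD_s$ consist of the objects of $\cD$ whose restriction to $\cX_{\le t}$
lies in $\cN_t$ for every $t>s$.

Suppose that a full exceptional collection $\{C_j\}$ is given on each $Y_s$. We
call $G\in\cD$ \emph{positive} if, for all $s$ and all $c\ge0$, the complex
$i^*G\otimes\Sym^cN^\vee$ lies in the positive hull of the objects
\[
   q^*(A[\wt A]\boxtimes C_j),\qquad
   \text{$A$ a vector bundle in $L_\kappa\cP^\vee$}.
\]

\begin{thm}\label{T:glue}
Assume that each $\cK_s$ is generated by restrictions of objects of $\cD$.
\begin{enumerate}
\item[(a)] With $P_i$ as in Theorem~\ref{T:ss}, each object
 \begin{equation}\label{E:objects}
    J_s(P_i\boxtimes C_j)[\wt(\Theta\otimes P_i)]
 \end{equation}
 extends uniquely to an object $C$ of $\cD_s$. These extensions, for all $s$,
 restrict to an exceptional collection on $X_m(\gamma)$. For $G\in\cD$,
 \[
    \RHom_{X_m(\gamma)}(C,G)\ =\ \RHom_{\cX_{\le s}}(C,G).
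 \]
\item[(b)] The $P_i$ may be chosen so that any given finite set of positive
 objects lies in the positive hull of this collection. If $m$ is finite, all
 positive objects do.
\end{enumerate}
\end{thm}

\begin{proof}
We first work on $\cX_{\le s}$. The complex $\RHom(J_sA,J_sA')$ is an iterated
extension, indexed by $a$, of the complexes
\[
  \bigoplus_{b\ge0}
  \RHom\bigl(A,\ A'\otimes\wedge^aN\otimes\Sym^b\RHom(K',F)^\vee\bigr)[-a].
\]
If $A$ and $A'$ have single weights along $F$, it therefore vanishes when that
of $A$ is smaller, and it equals $\RHom(A,A')$ when they agree. So the
objects~\eqref{E:objects}, ordered first by decreasing weight, form a full
exceptional collection in $\cK_s$. By~\eqref{E:pos}, the same formula shows that
$J_s({}^\perp\cP\boxtimes D(Y_s))\subset\cN_s$.

Let $\tau_s$ be the functor~\eqref{E:tau} for $\cN_s$ and $\cK_s$. By
Theorem~\ref{T:ss}, it is defined on $i_*q^*(A\boxtimes C_j)$ for
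$A\in L_\kappa\cP^\vee$, with
\begin{equation}\label{E:taus}
  \tau_s\,i_*q^*(A\boxtimes C_j)\ =\
  J_s\bigl(\tau(\Theta^{-1}\otimes A)\boxtimes C_j\bigr).
\end{equation}
Let $G\in\cD$, and let $\cI$ be the ideal of $\cS_s$. For $c_0\gg0$ the complex
$i^*(G\otimes\cI^{c_0})$ is built from pullbacks of complexes whose weights along
$F$ are less than $\wt\Theta$. By adjunction and~\eqref{E:pos}, we then have
$G\otimes\cI^{c_0}\in\cN_s$. The complexes $i^*G\otimes\Sym^cN^\vee$ lie in
$\langle q^*(L_\kappa\cP^\vee\boxtimes D(Y_s))\rangle$. Hence $\tau_sG$ is
defined, and it is an iterated extension of the objects
\[
   \tau_s\,i_*(i^*G\otimes\Sym^cN^\vee),\qquad 0\le c<c_0 .
\]
Suppose that $G$ is positive. Only finitely many bundles $A$ are needed for these
values of $c$. So, by~\eqref{E:taus} and Theorem~\ref{T:ss}, for a suitable choice
of the $P_i$,
\begin{equation}\label{E:hull}
   \tau_sG\ \text{ lies in the positive hull of the objects~\eqref{E:objects}.}
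\end{equation}
The shifts agree because $\tau$ preserves weights.

Next, by~\eqref{E:loc} and~\eqref{E:pos}, the local cohomology of $G\in\cD$
along $\cS_s$ is a colimit of objects of
$\langle J_s(\cP\boxtimes D(Y_s))\rangle$. It receives no maps from $\cN_s$, as
perfect complexes on our stacks are compact. Removing the strata one at a time
gives
\begin{equation}\label{E:restrict}
   \RHom_\cX(G',G)=\RHom_{\cX_{\le s}}(G',G)
   \qquad\text{for }G'\in\cD_s,\ G\in\cD .
\end{equation}
In particular, $\cD_s$ embeds in $D(\cX_{\le s})$ as a thick subcategory, and
$\cD_{-1}=0$.

We claim that every $G\in\cD$ receives a map from some $G_s\in\cD_s$ which is an
isomorphism on $\cX_{\le s}$. This is clear for large $s$. Suppose that it holds
for $s$. By our assumption, the image of $\cD_s$ then contains generators of
$\cK_s$, and so it contains $\cK_s$. By~\eqref{E:restrict}, the map
$G\to\tau_sG$ on $\cX_{\le s}$ lifts to a map from $G_s$ to the extension of
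$\tau_sG$ in $\cD_s$. Its fibre $G_{s-1}$ lies in $\cD_{s-1}$ and agrees with $G$
on $\cX_{\le s-1}$. This proves the claim.

We have shown that the extensions in (a) exist, and that every $G\in\cD$ is an
iterated extension of the lifts of the $\tau_sG$. Now (b) follows
from~\eqref{E:hull}. The rest of (a) follows from~\eqref{E:restrict} and
Lemma~\ref{L:quant}, since the objects attached to $t>s$ vanish on $\cX_{\le s}$.
\end{proof}

\subsection{The finite walls}

\begin{thm}\label{T:finite}
For $-1\le m\le d$, the variety $X_m(\gamma)$ has a full exceptional collection
with the following properties.
\begin{enumerate}
\item[(a)] Each member is the pullback of $\Delta[\wt\Delta]$, for some complex
 $\Delta\in\cP$ on $\cB_m(\gamma)$ with $\Delta^\vee\in D^{\ge0}$.
\item[(b)] Its positive hull contains every tensor product of copies of
 $V_{m-1}[1]$ and $V_m[1]$.
\end{enumerate}
\end{thm}

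\begin{proof}
This is trivial for $m=-1$. Let $m\ge0$, and give the $Y_s$ the collections
provided by induction. Write $U=V_{m-1}$ and $V=V_m$, and let $v=\rk V$.

The line bundle $L_\kappa$ is $(\det V)^u$ times a power of $\det U$. On $\cX$,
the bundle $U$ is pulled back from the tautological subbundle on a Grassmannian,
whose derived category is generated by tensor powers of $U^\vee$~\cite{Kap}.
Therefore
\begin{equation}\label{E:inD}
   \bS_\lambda V\otimes U^{\otimes a}\in\cD
   \qquad\text{for every partition $\lambda$ with }\lambda_1\le u .
\end{equation}
On $\cS_s$ we have an exact sequence $0\to V'_m\to V\to W\to0$, and also
$U=V'_{m-1}$ and $N^\vee=W^\vee\boxtimes V'_{m-2}$.
\smallskip

\emph{Construction of the extensions.}
Fix $s$, a bundle $\bS_\nu W\in\cC$, and a member $\Delta'[\wt\Delta']$ of the
collection on $Y_s$. Put $b=b_s$. Over $\cB_m(\gamma)$, form the Grassmann bundle
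of rank $b$ subbundles $R\subset U^{\oplus2}$. The quotient $\bar V$ has rank
$v-s$. Let $\cZ$ be the zero locus of $R\to V$, with its proper map
$\pi\colon\cZ\to\cB_m(\gamma)$.

On $\cZ$ there is a map $\bar V\to V$, and the Kronecker module $(U,\bar V)$ is
pointwise an extension of a submodule of $(U,V)$ by a module $(0,k^a)$. Since
$U^{\oplus2}\to\bar V$ is surjective, it defines a map
$g\colon\cZ\to\cB_{m-1}(\gamma-s\epsilon_m)$. Over this base, $\cZ$ is open in the
stack of linear maps from $\bar V$ to a space of dimension $v$. So $g$ is smooth,
$\cZ$ has the expected codimension, and $\pi$ has relative dimension $-bs$.

Let $\bW=[\bar V\to V]$, in degrees $-1$ and $0$, and set
\[
   \Delta\ =\ \pi_*\bigl(g^*\Delta'\otimes\bS_\nu\bW\otimes(\det\bW)^b\bigr).
\]
It has weight $\wt\Delta'+|\nu|+bs$. Where $U^{\oplus2}\to V$ has corank at most
$s$, the map $\pi$ is the inclusion of the locus of corank $s$, and $\bW\simeq W$
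there. So $\Delta[\wt\Delta]$ pulls back on $\cX_{\le s}$ to the
object~\eqref{E:objects}. The complex inside $\pi_*$ has its dual in $D^{\ge0}$,
because $g$ is flat and $\bS_\nu\bW$ is a complex of bundles in degrees $\le0$.
As $\pi$ has non-positive relative dimension, Grothendieck duality gives
$\Delta^\vee\in D^{\ge0}$.

To locate $\Delta$, resolve $\cO_\cZ$ by the Koszul complex. The bundles
$\wedge^p(R\otimes V^\vee)\otimes(\det V)^b$ are sums of terms
$\bS_\eta R\otimes\bS_\alpha V$, for partitions $\eta$ and $\alpha$ with
$\alpha_1\le b$. The terms of $\bS_\nu\bW$ are products of polynomial functors
of $\bar V$ with bundles $\bS_\mu V$, $\mu\subset\nu$. Finally $g^*\Delta'$ is
generated by tensor products of $U$ and $\bar V$. The bundles to be pushed down
from the Grassmann bundle are thus
$\bS_\zeta\bar V\otimes(\det\bar V)^{-b}\otimes\bS_\eta R$, for partitions $\zeta$
and $\eta$. The vector
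\[
  (\zeta_1-b,\dots,\zeta_{v-s}-b,\ \eta_1,\dots,\eta_b)+(v-s+b-1,\dots,1,0)
\]
has non-negative entries. By Bott's theorem, the pushforward is zero or a shift
of a polynomial functor of $U^{\oplus2}$. By the Littlewood--Richardson rule,
$\Delta$ therefore lies in the thick subcategory generated by the
\[
   \bS_\lambda V\otimes U^{\otimes a},\qquad
   \lambda\text{ a partition},\quad \lambda_1\le b+\nu_1,\quad\lambda_{s+1}\le b .
\]
In particular $\Delta\in\cP$. We have $b+\nu_1\le u$, by the definition of $\cC$
if $s>0$, and because $b_0\le u$ if $s=0$. So the pullback of $\Delta$ lies in
$\cD$, by~\eqref{E:inD}. On $\cS_t$ with $t>s$, only bundles $\bS_\mu W$ with
$\mu\subset\lambda$ occur in $\bS_\lambda V$. They have $\mu_t\le b<b_t$, so they
are orthogonal to $\Theta\otimes\cP$. By adjunction and~\eqref{E:pos}, the
pullback of $\Delta$ lies in $\cD_s$.

Thus Theorem~\ref{T:glue} applies, and its collection consists of the
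$\Delta[\wt\Delta]$. This gives (a).
\smallskip

\emph{The positive hull.}
For $\lambda_1\le u$, the object $G=\bS_\lambda V[|\lambda|]\otimes U[1]^{\otimes a}$
is positive. Indeed, $i^*G\otimes\Sym^cN^\vee$ is an iterated extension of the
pullbacks of
\[
  (\bS_\mu W\otimes\bS_\alpha W^\vee)[\,|\mu|-c\,]\ \boxtimes\
  (\bS_{\lambda/\mu}V'_m\otimes V_{m-1}'^{\,\otimes a}\otimes\bS_\alpha V'_{m-2})
  [\,|\lambda/\mu|+a+c\,],
\]
where $\mu\subset\lambda$ and $|\alpha|=c$. The first factor is a bundle in
$L_\kappa\cP^\vee$, shifted by its weight. The second lies in the positive hull
of the collection on $Y_s$, by induction and because
$V'_m\in\langle V'_{m-2},V'_{m-1}\rangle_+$. So $G$ lies in the positive hull of
our collection.

On $X_m(\gamma)$, the bundle $V$ is a subbundle of a trivial bundle, with quotient
$Q$ of rank $u$. Then $V[1]\in\langle Q,\cO\rangle_+$, so the tensor powers of
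$V[1]$ lie in the positive hull of the $\bS_\mu Q$, where $\mu$ has at most $u$
rows. The Schur complex resolving $\bS_\mu Q$ has in degree $-j$ a sum of bundles
$\bS_\lambda V$ with $|\lambda|=j$ and $\lambda_1\le u$. This proves (b).

The collection thus generates all positive powers of $\det U\otimes\det V$.
The inverse of this line bundle is ample, so the collection is full.
\end{proof}

Property (a) gives the following bound.

\begin{lem}\label{L:lower}
Let $\Delta[\wt\Delta]$ be a member of the collection on $X_d(\gamma)$, and let
$P$ be a complex on $\cF=\cF_s^\infty$ with $P^\vee\in D^{\ge0}$. Let $H$ be a
vector bundle on $\cF\times\cB_d(\gamma)$ of total weight $w$ which lies in
$D(\cF)\boxtimes L_\kappa\cP^\vee$. Then
\[
  \Hom_{\cF\times X_d(\gamma)}\bigl(P[\wt P]\boxtimes\Delta[\wt\Delta],\ H[p]\bigr)=0
  \qquad\text{for }p<w .
\]
\end{lem}

\begin{proof}
Since $\Delta^\vee\in\cP^\vee$, Lemma~\ref{L:quant} lets us replace $X_d(\gamma)$
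by $\cM_d(\gamma)$. Functions on the fibres of $\cM_d(\gamma)\to\cB_d(\gamma)$
have non-negative weights, so the group vanishes unless $w\le\wt P+\wt\Delta$.
In that case it is the cohomology, in the negative degree $p-\wt P-\wt\Delta$,
of the complex $(P^\vee\boxtimes\Delta^\vee)\otimes H\in D^{\ge0}$.
\end{proof}

\subsection{The infinite wall}

\begin{lem}\label{L:infinite}
If $m=\infty$ and $2\rho<n$, each $\cK_s$ is generated by restrictions of objects
of $\cD$.
\end{lem}

\begin{proof}
Write $(E_0,\phi_0)$ for the universal pair on $Y_s$, and put $L=L_{[E_0(2)]}$, a
line bundle on $\cX$. On $\cX\times Y_s$ the complex $\cH=\RHom(K,E_0)$ is a vector
bundle, since $\coker\phi$ is torsion and $E_0$ is a globally generated vector
bundle. Its rank is $\dim Y_s+\rho s$. The map $\phi_0$ gives a section, whose
zero locus $\cZ$ parametrizes the factorizations of $\phi_0$ through a map
$E\to E_0$. Let $\pi\colon\cZ\to\cX$ be the projection.

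Over a point of $\cS_t$, a factorization makes $E_0^\vee$ a subsheaf of
$E'^{\,\vee}$ of colength $t-s$. So the fibre of $\pi$ is empty if $t<s$, and has
dimension at most $\rho(t-s)$ otherwise. As $\cS_t$ has codimension $\rho t$, the
section is regular. Over $\cX_{\le s}$ the map $E\to E_0$ is surjective, and
$\cZ$ is $\cS_s$.

By~\eqref{E:two}, $\det\cH$ is the product of $L$ with a line bundle from $Y_s$,
and $\cH\in\cP\boxtimes D(Y_s)$. Hence the terms $L\otimes\wedge^p\cH^\vee$ of the
Koszul resolution of $L\otimes\cO_\cZ$ lie both in $\cP\boxtimes D(Y_s)$ and in
$L\cP^\vee\boxtimes D(Y_s)$.

Let $B$ be a bundle of class $\beta$ with slopes $\le0$. On $\cZ$ we have the
complex of vector bundles $\bW=[\Hom(B,E_0)^\vee\to\Hom(B,E)^\vee]$, in degrees
$-1$ and $0$. For $C\in D(Y_s)$, put
\[
    G\ =\ \pi_*(L\otimes\wedge^j\bW\otimes C).
\]
The terms of $\wedge^j\bW$ are products of bundles from $Y_s$ with exterior powers
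of $\Hom(B,E)^\vee$. By~\eqref{E:box}, and since $L\otimes L_\beta=L_\kappa$, we get
$G\in\cD$. Its restriction to $\cX_{\le s}$ is
$J_s(\wedge^j\Hom(B,F)^\vee\boxtimes C')$, where $C'$ is the twist of $C$ by a fixed
line bundle. These objects generate $\cK_s$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By~\eqref{E:Koszul}, it suffices to check conditions (a) and (b) of
Proposition~\ref{P:crit} with $\cO_y$ replaced by $G=\wedge^jH_y^\vee[j]$. The
length of the collection will then be the rank of $K_0(\cQ_d)$, which is the
number $\ell$ of fixed points. We consider the two cases of~\eqref{E:quot}.

Suppose that $2r\ge n$, and use the collection of Theorem~\ref{T:finite} on
$X_d(n-r,d)$. The object $G$ is a summand of $H_y^\vee[1]^{\otimes j}$, so (a)
follows from~\eqref{E:Hy}. Condition (b) follows from~\eqref{E:box} and
Lemma~\ref{L:lower} with $s=0$.

Now suppose that $2r<n$. Take $m=\infty$ and $\gamma=(r,d)$, and give the $Y_s$
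the collections of Theorem~\ref{T:finite}. By Lemma~\ref{L:infinite},
Theorem~\ref{T:glue} applies. The objects $G$ lie in $\cD$, by~\eqref{E:box}.
There are finitely many of them, as $K_y$ has finitely many possible splitting
types.

We show that they are positive. The complex $i^*G$ is an iterated extension of
the pullbacks of
\begin{equation}\label{E:gr}
   \wedge^{j'}\Hom(K_y,F)^\vee[j']\ \boxtimes\ \wedge^{j''}\Hom(K_y,E')^\vee[j''],
   \qquad j'+j''=j .
\end{equation}
The first factor is a bundle in $L_\kappa\cP^\vee$, shifted by its weight.
By~\eqref{E:Hy}, the second lies in the positive hull of the tensor products of
$V'_{d-1}[1]$ and $V'_d[1]$. Serre duality gives $N^\vee=H^0(E'^{\,\vee}\otimes F(-2))$.
Tensoring~\eqref{E:Bei} with $F(-2)$, we see that
\[
   N^\vee\ \in\ \bigl\langle\, W_{-d-3}^\vee[-1]\boxtimes V'_{d-1}[1],\ \
                  W_{-d-2}^\vee[-1]\boxtimes V'_d[1]\,\bigr\rangle_+ .
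\]
Each $W_l^\vee$ lies in $\cP^\vee$ and has weight $-1$, and $\Sym^cN^\vee$ is a
summand of $(N^\vee)^{\otimes c}$. Positivity now follows from
Theorem~\ref{T:finite}(b). So we may choose the collection of
Theorem~\ref{T:glue} to satisfy (a).

For (b), let $C$ be the member attached to $s$, $P_i$, and $\Delta[\wt\Delta]$, and
put $P=\Theta\otimes P_i$. By Theorem~\ref{T:glue}(a) and duality for $i$,
\[
  \RHom(C,G)=\RHom_{\cF_s^\infty\times Y_s}
  \bigl(P[\wt P]\boxtimes\Delta[\wt\Delta],\ q_*(i^*G\otimes\det N)[-rs]\bigr).
\]
By~\eqref{E:fibre} and~\eqref{E:gr}, the second argument is built by extensions
and direct sums from the complexes $H[j-rs-b]$, where $a,b\ge0$ and
\begin{multline*}
  H\ =\ \bigl(\wedge^{j'}\Hom(K_y,F)^\vee\boxtimes\wedge^{j''}\Hom(K_y,E')^\vee\bigr)
   \otimes\det N\\
   \otimes\Sym^a\Hom(\cO^n,F)^\vee\otimes\wedge^b\Hom(E',F)^\vee .
\end{multline*}
This is a vector bundle on $\cF_s^\infty\times\cB_d(\gamma-s\epsilon_\infty)$ of
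total weight $j+a$. By~\eqref{E:box} and~\eqref{E:two}, it lies in
$D(\cF_s^\infty)\boxtimes L_{\kappa+s\epsilon_\infty}\cP^\vee$, and
$\kappa+s\epsilon_\infty$ is the class of $K'$. For $p<0$ we have
$j-rs-b+p<j+a$. So Lemma~\ref{L:lower} gives $\Hom(C,G[p])=0$, which is (b).
\hfill\qed

\section{Equivariant classes on $\cQ_d$}\label{S:equiv}

We deduce Corollary~\ref{cor}. Statement (1) holds for any tilting bundle on a
smooth projective variety; see~\cite{BH}. For (2), the bundle
$\cE\boxtimes\cE^\vee$ is tilting on $\cQ_d\times\cQ_d$. Its equivalence takes the
structure sheaf of the diagonal to the bimodule $\Lambda$, and a finite
projective resolution of this bimodule gives the resolution.

For (3), an exceptional object on a smooth projective variety has an equivariant
structure for any action of a connected reductive group with torsion-free
fundamental group~\cite[Lemma~2.2]{Po}. Choose such structures on the $C_i$. As
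$G$ is linearly reductive, evaluation and coevaluation maps lift to the
equivariant category. So the products of the $C_i$ with representations of $G$
generate $D^b_G(\cQ_d)$, and the $[C_i]$ form a basis of $K_0^G(\cQ_d)$. For the
same reason, the construction in Proposition~\ref{P:crit} is equivariant, and
its change of basis is unitriangular over the representation ring. The products
of $\cE$ with representations generate $D^b_G(\cQ_d)$, have no higher
extensions, and correspond to projective generators of the category of
equivariant $\Lambda$-modules. This gives the equivalence. \hfill\qed
\smallskip

In particular, the Chern characters of the $\cE_i$ form a basis of
$A^*(\cQ_d)_\Q$. The ring $A_T^*(\cQ_d)_\Q$ computed in~\cite{BCS} is free over
$A_T^*(\mathrm{pt})_\Q$, so by Nakayama's lemma the equivariant Chern characters
form a basis of its completion.

\section{The quot schemes $\cQ_2(0,2)$ and $\cQ_2(2,4)$}\label{S:ex}

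The number of objects $P_i$ attached to the stratum $\cS_s$ is
$\binom{u-b_0}{s}$ at a finite wall and $\binom{s+2e-1}{s}$ at the infinite
wall. For $2r<n$, counting our collection therefore gives the identity
\[
  \ell\ =\ \sum\binom{s_\infty+2(n-2r)-1}{s_\infty}
  \prod_{m=0}^d\binom{n(m+1)-2\sum_{l<m}(m-l)s_l}{s_m},
\]
where the sum is over non-negative integers with $s_0+\dots+s_d=r$ and
$s_\infty+\sum_{m\le d}ms_m=d$. For $\cQ_2(2,5)$ it reads $210=45+55+80+30$.

\begin{example}
The variety $\cQ_2(0,2)$ is the running example of~\cite{BCS}. Only the infinite
wall occurs, with $s=2$ and $e=f=2$, and $Y_2$ is a point. The collection
consists of the following objects, each shifted by $|\lambda|$.
\[
 \begin{array}{|c|c|l|}\hline
  \lambda& Z^\circ_\lambda&\text{objects}\\\hline
  (0,0)&\text{point}&\cO\\
  (1,0)&\P^1&W_h,\ W_{h+1}\\
  (1,1)&\P^2&\det W_h,\ \det W_{h+1},\ \det W_{h+2}\\
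  (2,0)&\text{point}&\Psi^\circ_{(2,0)}(k)\\
  (2,1)&\P^1&\det W_l\otimes W_{2-l}\ \text{ for }l=h,\,h+1\\
  (2,2)&\text{point}&(\det W_1)^2\\\hline
 \end{array}
\]
The numbers of objects of weights $0,\dots,4$ are $1,2,4,2,1$, which are the
ranks of the Chow groups found in~\cite{BCS}.
\end{example}

\begin{example}
The variety $\cQ_2(2,4)=X_2(2,2)$ compactifies the parametrized conics in a
four-dimensional quadric. At the wall $m=2$ we have $u=8$, and there are two
strata. For $s=0$, the variety $Y_0$ is the Grassmannian of planes in $k^8$, which
contributes $28$ objects. For $s=1$ we have $Y_1=\P^3$ and $b_1=1$, giving
$8\cdot4=32$ objects supported on the divisor where $E\simeq\cO\oplus\cO(2)$.
Proposition~\ref{P:crit} turns these $60$ complexes into the summands of a tilting
bundle.
\end{example}

\end{document}
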